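\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\lan}{\langle}
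\newcommand{\ran}{\rangle}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\title{Quantitative hydrodynamic limit for two-species exclusion processes without the gradient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study exclusion processes with two kinds of charged particles on the discrete torus of side $N$. For every choice of rates that allows creation or annihilation of pairs, we prove that the charge density follows a diffusion equation up to an error $N^{-\gamma}$. No gradient condition is imposed and the initial configuration is arbitrary. The bound on the expected error is uniform in time unless the limit equation is trivial. In the reversible case the proof rests on a quantitative characterization of closed forms, which we deduce from the spectral gap.
\end{abstract}

\section{Introduction}
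Our aim is to complete the hydrodynamic limit for two-species exclusion processes, begun by Sasada \cite{Sa}, and to obtain it with a rate of convergence.

In these processes each site of the discrete torus $\T^d_N$ is empty or carries one particle of charge $+1$ or $-1$. A particle of charge $\pm1$ jumps to an adjacent empty site at rate $C_\pm>0$. Adjacent particles of opposite charge swap places at rate $C_E\ge0$ and annihilate at rate $C_A\ge0$. A pair of opposite charges appears on two adjacent empty sites at rate $C_C\ge0$. In one dimension the model describes the height differences of an SOS interface \cite{CDFG}.

We assume $C_A+C_C>0$ and distinguish, as in \cite{Sa}, Case 1 ($C_A>0$, $C_C>0$), Case 2 ($C_A>0$, $C_C=0$) and Case 3 ($C_A=0$, $C_C>0$). Sasada proved the hydrodynamic limit, without a rate, in Case 1. In Cases 2 and 3 the proof required the gradient condition
\begin{equation}\label{eq:gradient}
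C_++C_-=C_A+2C_E .
\end{equation}
We remove this condition. In all three cases we also show that, from any initial configuration, the charge density stays within $CN^{-\gamma}$ of the solution of the hydrodynamic equation, outside an event of stretched exponentially small probability. The range of rates is the largest possible: if $C_A=C_C=0$, the charge obeys no closed equation unless $C_+=C_-=C_E$ (Remark \ref{rem:range}).

The closest quantitative result is due to Funaki, Gu and Wang \cite{FGW}, who build on \cite{AS,AKM,GGM}. They obtain an algebraic rate for a different class of nongradient models, the one-species exclusion processes with speed change. Their theorem concerns a bounded time interval, a smooth initial profile with values in $(0,1)$, and an initial law close to local equilibrium in relative entropy. They leave the generalized exclusion process of \cite{KLO} for future work; the version with at most two particles per site belongs to our Case 1. For gradient systems, rates were obtained in \cite{DMOW} and, uniformly in time, in \cite{MMM}, among other works. Stefan problems such as the one in Case 2 were derived from other lattice gases in \cite{F,LV,DFPV}.

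In Case 1 we follow the outline of Varadhan's method \cite{Va,KL}. The new step is Proposition \ref{prop:step}: a fixed fraction of any form of range $r$ can be removed by corrections of range $Mr$, where $M$ does not depend on $r$ or on the density. The idea of gaining a fixed factor at each scale comes from \cite{AS,AKM}. The cutoff by averaged conditional expectations goes back to \cite{Va}, and our bound on its energy is in the spirit of the Caccioppoli inequalities of \cite{GGM,FGW}. Unlike \cite{FGW}, we need no multiscale Poincar\'e inequality and no comparison with independent particles. In Cases 2 and 3 there is no invariant measure of full support, and we use instead a reference measure that depends on $N$.

We do not obtain the optimal exponent. Gaussian fluctuations suggest $\gamma=1/2$ when $d=1$, whereas our $\gamma$ is small and, in Case 1, not explicit.

Section 2 defines the model and states the results. Section 3 treats Case 1; its first subsection also contains the tools common to all cases. Sections 4 and 5 treat Cases 2 and 3. Section 6 contains the stability estimates for the limit equations.

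\section{Model and Main Results}
Configurations are elements $\eta$ of $\X_N=\{-1,0,1\}^{\T_N^d}$, $N\ge3$. A bond is an unordered pair of neighboring sites, and can be written as $b=x+b_i$ with $b_i=\{0,e_i\}$. The generator is $L_N=\sum_bL_b$, where $L_b$ changes only the pair $(\eta(x),\eta(x+e_i))$, by the rules
\begin{align*}
(\pm1,0)&\leftrightarrow(0,\pm1)&&\text{at rate }C_\pm, &(1,-1)&\leftrightarrow(-1,1)&&\text{at rate }C_E,\\
(\pm1,\mp1)&\to(0,0)&&\text{at rate }C_A, &(0,0)&\to(\pm1,\mp1)&&\text{at rate $C_C$ each.}
\end{align*}
This is the generator of \cite{Sa}, with the two orientations of a bond combined. We write $\PP_\eta$ and $\PP_{\mu^N}$ for the law of the process $\eta_t$ with generator $N^2L_N$, started from a configuration $\eta$ or from a law $\mu^N$.

On $\Z^d$ we put $L=\sum_bL_b$, $L_\La=\sum_{b\subset\La}L_b$, $\La_R=\{-R,\dots,R\}^d$ and $\tau_xf(\eta)=f(\eta(x+\cdot))$. The $\sigma$-field generated by the sites in $B$ is $\F_B$, and $f\in\F_B$ means that $f$ is $\F_B$-measurable. For a cylinder function $g$, let $\Ga_g$ be the formal sum $\sum_x\tau_xg$.

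\begin{defn}
In Case 1, let $\beta=C_C/C_A$. For $\rho\in(-1,1)$, let $\nu_\rho$ be the product measure whose marginals $(p_{-1},p_0,p_1)$ satisfy $p_1-p_{-1}=\rho$ and $p_1p_{-1}=\beta p_0^2$. Expectation under $\nu_\rho$ is written $\lan\cdot\ran_\rho$, and $\chi(\rho)$ is the variance of $\eta(0)$.
\end{defn}

Each $L_b$ is symmetric in $L^2(\nu_\rho)$. The Dirichlet form $\D_b(\nu_\rho;f)=\lan-L_bf,f\ran_\rho$ can be written in terms of the increments of $f$ under transitions at $b$, so it makes sense for $f=\Ga_g$. The diffusion coefficient is
\begin{equation}\label{eq:D}
D(\rho)=\frac1{\chi(\rho)}\inf_g\sum_{i=1}^d\D_{b_i}\big(\nu_\rho;\de_{i,1}\eta(0)+\Ga_g\big),
\end{equation}
the infimum being over cylinder functions. It is the diagonal entry of the diffusion matrix in \cite[Section 3.1]{Sa}. We write $D_R(\rho)$ for the same expression with $g$ restricted to $\F_{\La_R}$.

The hydrodynamic equations are of the form
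\begin{equation}\label{eq:hydro}
\partial_t\rho=\Delta P(\rho)\qquad\text{on }\T^d=[0,1)^d .
\end{equation}
For measurable $\rho_0:\T^d\to[-1,1]$, let $S_t\rho_0$ be the weak solution with initial value $\rho_0$ (see Section 6). We compare it with the step function $\pi^N_t(u)=\eta_t(\lfloor Nu\rfloor)$ in the norm
\[
\|f\|_{H^{-1}}^2=|\hat f(0)|^2+\sum_{k\in\Z^d\setminus\{0\}}\frac{|\hat f(k)|^2}{4\pi^2|k|^2}.
\]

\begin{thm}\label{thm:1}
Let $C_A>0$, $C_C>0$ and $P(\rho)=\int_0^\rho D(a)\,da$. There are $\gamma>0$ and $C<\infty$, depending only on $d$ and the rates, such that for all $N$, all $\eta\in\X_N$ and all $T\ge1$,
\begin{equation}\label{eq:main}
\PP_\eta\Big[\sup_{0\le t\le T}\|\pi^N_t-S_t\pi^N_0\|_{H^{-1}}>CN^{-\gamma}\Big]\le CT\exp(-N^{d-1/2}).
\end{equation}
\end{thm}

\begin{rem}
The proof also gives $0\le D_R(\rho)-D(\rho)\le CR^{-2\alpha}$ for some $\alpha>0$, uniformly in $\rho$. The rates $C_\pm=C_A=C_C=1$, $C_E=0$ give the generalized exclusion process with at most two particles per site.
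\end{rem}

\begin{thm}\label{thm:2}
Let $C_A>0$, $C_C=0$ and $P(\rho)=C_+(\rho\vee0)+C_-(\rho\wedge0)$. Then \eqref{eq:main} holds, with $\gamma$ depending only on $d$.
\end{thm}

For this $P$, equation \eqref{eq:hydro} is the weak form of a two-phase Stefan problem. It does not involve $C_A$ or $C_E$.

\begin{thm}\label{thm:3}
Let $C_A=0$, $C_C>0$ and $P(\rho)=C_E\rho$. If $C_E>0$, then \eqref{eq:main} holds, with $\gamma$ depending only on $d$. If $C_E=0$, it holds with $CN^{-\gamma}$ replaced by $CTN^{-\gamma}$.
\end{thm}

\begin{cor}\label{cor:main}
Let $C_A+C_C>0$, and let $P$ and $\gamma$ be as above. For every initial law $\mu^N$, every measurable $\rho_0:\T^d\to[-1,1]$ and every $t\ge0$,
\[
\EE_{\mu^N}\|\pi^N_t-S_t\rho_0\|_{H^{-1}}\le C\big(\EE_{\mu^N}\|\pi^N_0-\rho_0\|_{H^{-1}}+N^{-\gamma}\big).
\]
Here $C$ does not depend on $t$, except that it is replaced by $C(1+t)$ when $C_A=C_E=0$.
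\end{cor}

For functions with values in $[-1,1]$, convergence in $H^{-1}$ is the same as convergence against continuous test functions. Hence the corollary contains the three main theorems of \cite{Sa}, without condition \eqref{eq:gradient}.

\begin{rem}\label{rem:range}
Suppose $C_A=C_C=0$. A configuration with values in $\{0,1\}$, $\{-1,0\}$ or $\{-1,1\}$ evolves as a symmetric simple exclusion process. Its charge therefore follows the heat equation with coefficient $C_+$, $C_-$ or $C_E$, respectively. A nonconstant profile with values in $(0,1)$ can be realized by configurations of the first and of the third kind, and one with values in $(-1,0)$ by the second and the third. So the initial charge profile does not determine the later one unless $C_+=C_-=C_E$. If these three rates are equal, the term $w_i$ in Section 5 vanishes, and \eqref{eq:main} holds with $P(\rho)=C_E\rho$. We do not study the coupled system for the two species.
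\end{rem}

\section{Proof of Theorem \ref{thm:1}}
Throughout, $c>0$ and $C<\infty$ depend only on $d$ and the rates, and may change from line to line. In particular they never depend on the density. Since the norm in \eqref{eq:main} is at most $2$, we may assume that $N$ is large.

Subsection 3.1 reduces the theorem to a decomposition of the current. Subsection 3.2 derives this decomposition from an estimate in infinite volume, which is proved in Subsections 3.3 and 3.4.

\subsection{The Macroscopic Equation}
Up to and including Proposition \ref{prop:reduce}, this subsection covers all three cases.

For $b=x+b_i$, let $\Psi^b_{a,a'}$ be the indicator of $(\eta(x),\eta(x+e_i))=(a,a')$. The current through $b_i$ is $W_i=L_{b_i}\eta(e_i)$, that is,
\begin{equation}\label{eq:current}
W_i=C_+(\Psi^{b_i}_{1,0}-\Psi^{b_i}_{0,1})+C_-(\Psi^{b_i}_{0,-1}-\Psi^{b_i}_{-1,0})+(C_A+2C_E)(\Psi^{b_i}_{1,-1}-\Psi^{b_i}_{-1,1}).
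\end{equation}
For $H\in C^3(\T^d)$ and a cylinder function $f$, put
\[
\Xi_H=N^{-d}\sum_xH(\tfrac xN)\eta(x),\qquad
\A_i(f)=N^{2-d}\sum_x\big\{H(\tfrac{x+e_i}N)-H(\tfrac xN)\big\}\tau_xf .
\]
Then $N^2L_N\Xi_H=\sum_i\A_i(W_i)$. Summation by parts gives
\begin{equation}\label{eq:sbp}
\Big|\sum_i\A_i(f-\tau_{e_i}f)-\int_{\T^d}\tau_{\lfloor Nu\rfloor}f\;\Delta H(u)\,du\Big|\le\frac CN\|f\|_\infty\|H\|_{C^3}.
\end{equation}

We average over blocks of size $\ell=\lfloor N^{1/(16(d+2))}\rfloor$, with the probability weights
\[
\theta(y)=\ell^{-d}\prod_{i=1}^d\big(1-|y_i|/\ell\big)_+ .
\]
Put $m=\sum_y\theta(y)\eta(y)$ and $m^N(u)=\tau_{\lfloor Nu\rfloor}m$. The function $m^N$ is an average of translates of $\pi^N$ by vectors of length at most $C\ell/N$, so
\begin{equation}\label{eq:mpi}
\|m^N-\pi^N\|_{H^{-1}}\le C\ell/N .
\end{equation}

Write $\psi^{x,y}$ for the function $\psi$ composed with the transposition of the sites $x$ and $y$, and $\psi^b=\psi^{x,y}$ if $b=\{x,y\}$. Let $\mathsf o_b$ be the indicator that exactly one site of $b$ is empty. We define a homogeneous product measure $\nu$ on $\X_N$, with expectation $\lan\cdot\ran$ and $L^2$-norm $\|\cdot\|$, and a quadratic form $\Q$.

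In Case 1, $\nu=\nu_0$ and $\Q(\psi)=\lan-L_N\psi,\psi\ran$. In Cases 2 and 3,
\[
\Q(\psi)=\sum_b\big\lan\mathsf o_b(\psi^b-\psi)^2+\mathsf r_b\psi^2\big\ran ,
\]
where $\mathsf r_b$ is the indicator that a reaction is possible at $b$. Thus $\mathsf r_b=\Psi^b_{1,-1}+\Psi^b_{-1,1}$ in Case 2 and $\mathsf r_b=\Psi^b_{0,0}$ in Case 3. The marginal of $\nu$ on $(-1,0,1)$ is proportional to $(N^{-1},1,N^{-1})$ in Case 2 and to $(1,N^{-1},1)$ in Case 3.

Put $q(\psi)=N^{2-d}\Q(\psi)$. We call a function $V$ on $\X_N$ \emph{$\de$-small} if
\[
|\lan V\psi^2\ran|\le\de\,(1+q(\psi))\qquad\text{for all $\psi\ge0$ with }\|\psi\|=1 .
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has $\PP_\eta$-probability at most $C\exp(-N^{d-1/3})$, uniformly in $\eta$.

\begin{lem}\label{lem:dyn}
{\rm(i)} If $V$ is $\de$-small and $\|V\|_\infty\le N^3\de$, then w.o.p.
\[
\sup_{t\le1}\Big|\int_0^tV(\eta_s)ds\Big|\le C\de\log N .
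\]
{\rm(ii)} If $\Xi$ changes by at most $\de N^{-1-d}$ in each transition, then w.o.p.
\[
\sup_{t\le1}\Big|\Xi(\eta_t)-\Xi(\eta_0)-\int_0^tN^2L_N\Xi(\eta_s)ds\Big|\le\de N^{-1/8}.
\]
\end{lem}

The bound on $\|V\|_\infty$ will be evident whenever we use (i).

\begin{proof}
(i) We claim that, for $\|\psi\|=1$,
\begin{equation}\label{eq:coercive}
N^2\lan L_N\psi,\psi\ran\le N^d\big(C-c\,q(\psi)\big).
\end{equation}
In Case 1 this is clear. In Cases 2 and 3 the exchanges are symmetric under $\nu$ and produce the first part of $\Q$. A reaction $\eta\to\eta'$ satisfies $\nu(\eta)=N^{-2}\nu(\eta')$. It contributes its rate times
\[
\nu(\eta)\psi(\eta)\{\psi(\eta')-\psi(\eta)\}\le\tfrac12N^{-2}\nu(\eta')\psi(\eta')^2-\tfrac12\nu(\eta)\psi(\eta)^2 .
\]
Summing over bonds and configurations proves \eqref{eq:coercive}.

Let $V'=\pm cN^dV/\de$, with $c$ from \eqref{eq:coercive}, and $\phi_t(\eta)=\EE_\eta\exp\int_0^tV'(\eta_s)ds$. By the Feynman--Kac formula,
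\[
\frac d{dt}\|\phi_t\|^2=2\lan(N^2L_N+V')\phi_t,\phi_t\ran\le CN^d\|\phi_t\|^2 .
\]
Since $\nu(\eta)\ge N^{-CN^d}$, we get $\phi_t(\eta)\le\exp(CN^d\log N)$ for $t\le1$. By Markov's inequality, the stated bound fails at a given $t$ with probability at most $2e^{-N^d}$. A union bound over $t\in N^{-3}\Z\cap[0,1]$ completes the proof.

(ii) Let $M_t$ be the martingale in question. The total jump rate is at most $CN^{d+2}$. Hence $\exp(\pm aM_t-Ca^2\de^2N^{-d}t)$ is a supermartingale for $0<a\le N^{d+1}/\de$. Take $a=cN^{d-1/8}/\de$ with $c$ small. The maximal inequality bounds the probability of failure by $2\exp(-cN^{d-1/4})$.
\end{proof}

In Cases 1 and 2 we have $\sum_b\|\psi^b-\psi\|^2\le C\Q(\psi)$, even when $C_E=0$. In Case 1 an exchange of opposite charges is an annihilation followed by a creation. In Case 2 we use $\lan\mathsf r_b(\psi^b-\psi)^2\ran\le4\lan\mathsf r_b\psi^2\ran$. Writing a transposition as a product of nearest-neighbor ones, we obtain in these two cases
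\begin{equation}\label{eq:move}
\sum_x\|\psi^{x,x+z}-\psi\|^2\le C|z|^2\Q(\psi).
\end{equation}

For $n\ge2$ let $\iota_n$ be the Fej\'er kernel on $\T^d$, given by $\hat\iota_n(k)=\prod_i(1-|k_i|/n)_+$. It is a probability density, and $\int|v|\iota_n(v)dv\le Cn^{-1}\log n$, where $|v|$ is the distance to $0$. The next lemma is a quantitative form of the two-block estimate of \cite{GPV}.

\begin{lem}\label{lem:twoblock}
In Cases 1 and 2, for $2\le n\le N$, the function $\|m^N-\iota_n*m^N\|_{L^1}$ is $C(\ell^{-d/2}+n^{-1}\log n)$-small.
\end{lem}

\begin{proof}
Let $Y=\tau_xm-\tau_{x+z}m=\sum_y\theta(y)\{\eta(x+y)-\eta(x+y+z)\}$. For fixed $y$, let a prime denote the transposition of $x+y$ and $x+y+z$. Then $|Y-Y'|\le C\ell^{-d}$ and
\[
Y\psi^2-Y'\psi'^2=(Y\psi+Y'\psi')(\psi-\psi')+(Y-Y')\psi\psi' .
\]
By antisymmetry,
\[
\big|\lan\{\eta(x+y)-\eta(x+y+z)\}Y\psi^2\ran\big|\le2\|Y\psi\|\,\|\psi-\psi'\|+C\ell^{-d}.
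\]
Sum over $y$ with weights $\theta(y)$, absorb $\|Y\psi\|$ into the left side, and use \eqref{eq:move}. This gives
\[
N^{-d}\sum_x\lan(\tau_xm-\tau_{x+z}m)^2\psi^2\ran\le C\ell^{-d}+C(|z|/N)^2q(\psi).
\]
Therefore $\lan\|m^N-m^N(\cdot+v)\|_{L^1}\psi^2\ran\le C\ell^{-d/2}+C(|v|+N^{-1})q(\psi)^{1/2}$ for $v\in\T^d$. Integrate against $\iota_n(v)dv$.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $\e\in(0,1/8]$. Suppose that for each $H\in C^3(\T^d)$, w.o.p.,
\begin{equation}\label{eq:replace}
\sup_{t\le1}\Big|\int_0^t\Big\{\sum_i\A_i(W_i)-\int_{\T^d}P(m^N)\Delta H\,du\Big\}(\eta_s)\,ds\Big|\le CN^{-\e}\|H\|_{C^3},
\end{equation}
with constants independent of $H$. Then the theorem for the case at hand and Corollary \ref{cor:main} hold, with $\gamma$ depending only on $d$ and $\e$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:dyn}(ii) to $\Xi_H$, and use \eqref{eq:mpi} and \eqref{eq:replace}. We find that w.o.p.
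\[
\sup_{t\le1}\Big|\int(m^N_t-\pi^N_0)H\,du-\int_0^t\!\!\int P(m^N_s)\Delta H\,du\,ds\Big|\le CN^{-\e}\|H\|_{C^3}.
\]
For constant $H$ the left side vanishes. Let $n=\lfloor N^{\e/(d+4)}\rfloor$, and take for $H$ the real and imaginary parts of $e^{2\pi ik\cdot u}$, $|k|_\infty\le n$. In Cases 1 and 2, Lemmas \ref{lem:dyn} and \ref{lem:twoblock} also give, w.o.p.,
\[
\int_0^1\|m^N_s-\iota_n*m^N_s\|_{L^1}ds\le C(\ell^{-d/2}+n^{-1}\log n)\log N .
\]
In Case 3 this bound is not needed, because $P$ is linear. Lemma \ref{lem:stab} below and \eqref{eq:mpi} now yield $\gamma=\gamma(d,\e)>0$ such that
\begin{equation}\label{eq:unit}
\sup_{t\le1}\|\pi^N_t-S_t\pi^N_0\|_{H^{-1}}\le CN^{-\gamma}
\end{equation}
outside an event of probability $C\exp(-N^{d-1/2})$, uniformly in $\eta$.

By the Markov property, \eqref{eq:unit} applies on each interval $[j,j+1]$. Let $a_j=\|\pi^N_j-S_j\pi^N_0\|_{H^{-1}}$. The two profiles have the same mean. So, when $P\ne0$, Lemma \ref{lem:contract} gives $a_{j+1}\le e^{-c}a_j+CN^{-\gamma}$ on the good event for $[j,j+1]$. When $P=0$, the same holds with $c=0$. A union bound over $j<T$ proves the theorem.

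The same recursion holds for the expectations of $a_j$. Together with $\|S_t\pi^N_0-S_t\rho_0\|_{H^{-1}}\le C\|\pi^N_0-\rho_0\|_{H^{-1}}$, this proves the corollary.
\end{proof}

For the rest of Section 3 we are in Case 1. For a finite set $\Om$, let $\lan\cdot\ran_{\Om,K}$ denote expectation under $\nu_\rho$ conditioned on $\sum_{x\in\Om}\eta(x)=K$. This canonical measure does not depend on $\rho$ and is invariant under permutations of $\Om$. We use the spectral gap estimate of \cite[Section 3.4]{Sa}: for every cube $\Om$ of side $n$, every $K$ and every $F\in\F_\Om$,
\begin{equation}\label{eq:gap}
\big\lan(F-\lan F\ran_{\Om,K})^2\big\ran_{\Om,K}\le Cn^2\lan-L_\Om F,F\ran_{\Om,K}.
\end{equation}

Let $\La=\La_{8\ell}$ and $U=\sum_y\theta(y)\tau_yW_1$. If $\lan F\ran_{\La,K}=0$, put
\[
\|F\|_{-1,K}^2=\lan(-L_\La)^{-1}F,F\ran_{\La,K}.
\]

\begin{thm}\label{thm:key}
There is $\kappa>0$ such that for all large $\ell$ there are $\Phi,V\in\F_\La$ with $\|\Phi\|_\infty\le C\ell$, $\|V\|_\infty\le C$ and
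\[
\big\|U+P(\tau_{e_1}m)-P(m)-V+L\Phi\big\|_\infty\le Ce^{-c\sqrt\ell}.
\]
Moreover, for every $K$ we have $\lan V\ran_{\La,K}=0$ and $\|V\|_{-1,K}^2\le C\ell^{-d-2\kappa}$.
\end{thm}

This theorem is proved in the next subsection.

\begin{proof}[Proof of Theorem \ref{thm:1}]
We verify \eqref{eq:replace} for $\|H\|_{C^3}=1$. By symmetry it suffices to treat the direction $e_1$. Since $\theta$ is even, $|\A_1(W_1)-\A_1(U)|\le C\ell^2/N$. In view of \eqref{eq:sbp} and Theorem \ref{thm:key}, it remains to bound the time integrals of $\A_1(L\Phi)$ and $\A_1(V)$.

We have $\A_1(L\Phi)=N^2L_N\Xi$ with $\Xi=N^{-2}\A_1(\Phi)$. Here $|\Xi|\le C\ell/N$, and $\Xi$ changes by at most $C\ell^{d+1}N^{-1-d}$ in a transition. By Lemma \ref{lem:dyn}(ii), the time integral of $\A_1(L\Phi)$ is w.o.p. at most $C\ell^{d+1}N^{-1/8}\le CN^{-1/16}$.

For $\A_1(V)$, condition on $\F_{\La^c}$ and on the charge $K$ in $\La$, and let $\bar\psi$ be the conditional mean of $\psi$. Then
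\[
\lan V\psi^2\ran_{\La,K}=2\bar\psi\lan V\psi\ran_{\La,K}+\lan V(\psi-\bar\psi)^2\ran_{\La,K}.
\]
Use Theorem \ref{thm:key} for the first term and \eqref{eq:gap} for the second. Averaging over the conditioning gives
\[
|\lan V\psi^2\ran|\le C\ell^{-d/2-\kappa}\lan-L_\La\psi,\psi\ran^{1/2}+C\ell^2\lan-L_\La\psi,\psi\ran .
\]
Each bond lies in at most $C\ell^d$ translates of $\La$. Summing over translates, we get
\[
|\lan\A_1(V)\psi^2\ran|\le C\ell^{-\kappa}q(\psi)^{1/2}+C\ell^{d+2}N^{-1}q(\psi).
\]
Thus $\A_1(V)$ is $C(\ell^{-\kappa}+N^{-1/2})$-small. Lemma \ref{lem:dyn}(i) gives \eqref{eq:replace} for some $\e>0$, and Proposition \ref{prop:reduce} applies.
\end{proof}

\subsection{Central Limit Theorem Variances}
From now on in Section 3, $\lan\cdot,\cdot\ran$ and $\|\cdot\|$ refer to $L^2(\nu_\rho)$.

The relation $p_1p_{-1}=\beta p_0^2$ implies $p_1\vee p_{-1}\ge c$ and $p_1\wedge p_{-1}\le\sqrt\beta\,p_0$. Also $1-|\rho|=p_0+2(p_1\wedge p_{-1})$ and $\chi=p_0p_1+p_0p_{-1}+4p_1p_{-1}$. Hence
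\begin{equation}\label{eq:marg}
p_1\vee p_{-1}\ge c,\qquad p_0\asymp\chi(\rho)\asymp1-|\rho| ,
\end{equation}
where $\asymp$ means that the ratio lies between $c$ and $C$.

For $b=\{x,y\}$ define
\[
\nabla_bF=F-E\big[F\,\big|\,\eta(x)+\eta(y),\,\F_{b^c}\big],\qquad A_b=-L_b .
\]
The operator $\nabla_b$ does not depend on $\rho$. It is an orthogonal projection for each $\nu_\rho$, and for each canonical measure on a set containing $b$. On each level set of $\eta(x)+\eta(y)$, the generator $L_b$ is irreducible. Therefore
\begin{equation}\label{eq:elliptic}
A_b=A_b\nabla_b=\nabla_bA_b,\qquad c\nabla_b\le A_b\le C\nabla_b .
\end{equation}

A \emph{form} is a $d$-tuple $\om=(\om_i)$ of functions in $L^2(\nu_\rho)$ with $\nabla_{b_i}\om_i=\om_i$. We write $\om_b=\tau_x\om_i$ for $b=x+b_i$. The form has \emph{range} $r$ if $\om_i\in\F_{\La_r}$ for all $i$. Put
\[
(A\om)_i=A_{b_i}\om_i,\qquad(\om,\om')=\sum_i\lan\om_i,\om_i'\ran,\qquad(\om,\om')_A=(A\om,\om').
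\]
By \eqref{eq:elliptic}, $A$ is invertible on forms and the norms $\|\om\|$ and $\|\om\|_A$ are equivalent. Both $A$ and $A^{-1}$ preserve any range $r\ge1$. We need three kinds of forms.
\begin{itemize}
\item The form $\U^i$ has $i$-th component $\nabla_{b_i}\eta(e_i)=\frac12(\eta(e_i)-\eta(0))$ and its other components vanish. Thus $\|\U^i\|^2=\chi/2$ and $(A\U^i)_i=-W_i$.
\item For $g\in\F_{\La_R}$, the form $\nabla\Ga_g=(\nabla_{b_i}\Ga_g)_i$ has range $2R+1$.
\item A \emph{circulation} in $\La_R$ is a family $\sigma=(\sigma_b)_{b\subset\La_R}$ with $\sigma_b\in\F_{\La_R}$, $\nabla_b\sigma_b=\sigma_b$ and $\sum_b\sigma_b=0$. We put $\sigma_b=0$ for other bonds, and $\|\sigma\|^2=\sum_b\|\sigma_b\|^2$. It defines a form $\bar\sigma$ of range $2R$ by $\bar\sigma_b=\sum_y\tau_y\sigma_{b-y}$.
\end{itemize}

\begin{thm}\label{thm:hom}
We have $c\le D\le C$. There is $\alpha>0$ with the following property. For all $\rho\in(-1,1)$ and all integers $R\ge1$, there are $g\in\F_{\La_R}$ and a circulation $\sigma$ in $\La_R$ such that $\|g\|+\|\sigma\|\le CR$ and
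\[
\big\|A(\U^1+\nabla\Ga_g)-2D(\rho)\U^1-\bar\sigma\big\|\le CR^{-\alpha}.
\]
Moreover $0\le D_R(\rho)-D(\rho)\le CR^{-2\alpha}$.
\end{thm}

We postpone the proof to Subsection 3.3 and first note a consequence. We can write $p_a\propto\beta^{|a|/2}e^{a\varphi}$, where $\varphi'(\rho)=1/\chi(\rho)$. The ratio $\nu_{\rho'}/\nu_\rho$ on $\F_{\La_{2R+1}}$ lies between $\exp(\pm CR^d|\varphi(\rho')-\varphi(\rho)|)$. Hence so does $D_R(\rho')/D_R(\rho)$. In particular $D$ is continuous on $(-1,1)$. If $1-|\rho|\ge\ell^{-1/8}$, $|\rho'-\rho|\le\ell^{-1/4}$ and $R^d\le\ell^{1/8}$, then \eqref{eq:marg} gives, for large $\ell$,
\begin{equation}\label{eq:osc}
|D(\rho')-D(\rho)|\le C(R^{-2\alpha}+R^d\ell^{-1/8}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:key}]
\emph{Step 1: construction.} As in \cite{KV} we use a resolvent, which has the advantage of not depending on the density. Let $\lambda=\ell^{-1/2}$ and
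\[
\Phi=(\lambda-L_\La)^{-1}U,\qquad V=\lambda\Phi+P(\tau_{e_1}m)-P(m).
\]
The bounds on $\|\Phi\|_\infty$ and $\|V\|_\infty$ follow from $\|U\|_\infty\le C$. The canonical means of $U$ and of $P(\tau_{e_1}m)-P(m)$ vanish by permutation invariance, so those of $V$ vanish too.

The remainder in the theorem equals $(L-L_\La)\Phi$. It involves only changes of $\Phi$ at boundary sites of $\La$, whereas $U\in\F_{\La_\ell}$. Construct the dynamics from Poisson clocks on the bonds. A change at a boundary site affects $\La_\ell$ by time $t$ only if the clocks ring in order along some self-avoiding path of $6\ell$ bonds starting there. This has probability at most $(Ct)^{6\ell}/(6\ell)!$, which is at most $e^{-\ell}$ for $t\le c\ell$. Since $\Phi=\int_0^\infty e^{-\lambda t}e^{tL_\La}U\,dt$, we obtain
\[
\|(L-L_\La)\Phi\|_\infty\le C\ell^{d-1}\lambda^{-1}(e^{-\ell}+e^{-c\lambda\ell})\le Ce^{-c\sqrt\ell}.
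\]

It remains to estimate $\|V\|_{-1,K}$. Fix $K$ and let $\rho=K/|\La|$. The operator $\mathcal T=\lambda(\lambda-L_\La)^{-1}$ is a contraction for $\|\cdot\|_{-1,K}$, and $\lambda\Phi=\mathcal TU$. By \eqref{eq:elliptic} and duality,
\begin{equation}\label{eq:div}
\Big\|\sum_{b\subset\La}f_b\Big\|_{-1,K}^2\le C\sum_b\lan f_b^2\ran_{\La,K}\qquad\text{if $\nabla_bf_b=f_b$ for all $b$.}
\end{equation}
Put $Z=\tau_{e_1}m-m$. It has the form $\sum_xa_x\eta(x)$ with $\sum a_x=0$ and $\sum a_x^2\le C\ell^{-d-2}$.

\emph{Step 2: densities near $\pm1$.} Suppose $1-|\rho|<\ell^{-1/8}$. Under the canonical measure, two given sites differ with probability at most $2\ell^{-1/8}$. So \eqref{eq:div} gives $\|U\|_{-1,K}^2\le C\ell^{-d-1/8}$. By permutation invariance,
\[
\lan Z^2\ran_{\La,K}=\tfrac12\lan(\eta(0)-\eta(e_1))^2\ran_{\La,K}\sum_xa_x^2\le C\ell^{-d-2-1/8}.
\]
Since $P$ is Lipschitz, \eqref{eq:gap} gives $\|V\|_{-1,K}^2\le C\ell^{-d-1/8}$.

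\emph{Step 3: comparison of ensembles.} From now on $1-|\rho|\ge\ell^{-1/8}$. We claim that
\begin{equation}\label{eq:ens}
\lan F\ran_{\La,K}\le C\lan F\ran_\rho\qquad\text{for }0\le F\in\F_{\La_{2\ell}} .
\end{equation}
By \eqref{eq:marg}, for $|t|\le\pi$,
\[
|\lan e^{it\eta(0)}\ran_\rho|^2\le1-2p_0(1-p_0)(1-\cos t)\le e^{-c\chi t^2}.
\]
Also $\lan|\eta(0)-\rho|^3\ran_\rho\le2\chi$. By Fourier inversion, the local central limit theorem therefore holds for the charge $\Sigma_n$ of $n$ sites, uniformly in $\rho$ as $n\chi\to\infty$. The density of the canonical measure with respect to $\nu_\rho$ on $\F_{\La_{2\ell}}$ is at most
\[
\max_j\nu_\rho(\Sigma_{|\La|-|\La_{2\ell}|}=j)\big/\nu_\rho(\Sigma_{|\La|}=K).
\]
Here $K$ is the mean of $\Sigma_{|\La|}$, $|\La_{2\ell}|\le|\La|/2$ and $|\La|\chi\ge c\ell^{7/8}$. So the ratio is bounded, which proves \eqref{eq:ens}.

\emph{Step 4: the linear part.} Take $R=\lfloor\ell^{1/(16d)}\rfloor$, and $g,\sigma$ from Theorem \ref{thm:hom}. We may assume $\lan g\ran_\rho=0$. Write $D=D(\rho)$ and
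\[
\om=A(\U^1+\nabla\Ga_g)-2D\U^1-\bar\sigma,\qquad G=\sum_y\theta(y)\tau_yg .
\]
Put $\theta_b=\theta(x)$ for $b=x+b_i$. Multiply the definition of $\om_b$ by $\theta_b$, sum over $b$, and use $\sum_b\sigma_b=0$. We obtain $U+DZ+L_\La G=\sum_bf_b$, where
\[
f_b=-\theta_b\om_b+\sum_y\{\theta_b-\theta(y)\}(A_b\tau_yg-\tau_y\sigma_{b-y}).
\]
At most $C\ell^d$ of the $f_b$ are nonzero. They satisfy $\nabla_bf_b=f_b$, $f_b\in\F_{\La_{2\ell}}$ and
\[
\|f_b\|\le C\ell^{-d}(R^{-\alpha}+R^{d+2}/\ell).
\]
By \eqref{eq:div} and \eqref{eq:ens},
\[
\|U+DZ+L_\La G\|_{-1,K}^2\le C\ell^{-d}(R^{-\alpha}+R^{d+2}/\ell)^2 .
\]
The spectral theorem and \eqref{eq:ens} give
\begin{align*}
\|\mathcal TL_\La G\|_{-1,K}^2&\le\lambda\lan G^2\ran_{\La,K}\le C\lambda R^{d+2}\ell^{-d},\\
\|(1-\mathcal T)Z\|_{-1,K}^2&\le\lambda^{-1}\lan Z^2\ran_{\La,K}\le C\lambda^{-1}\ell^{-d-2}.
\end{align*}
Now
\[
\lambda\Phi+DZ=\mathcal T(U+DZ+L_\La G)-\mathcal TL_\La G+D(1-\mathcal T)Z,
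\]
and $R^{d+2}\le\ell^{3/16}$. Hence $\|\lambda\Phi+DZ\|_{-1,K}^2\le C\ell^{-d}(R^{-2\alpha}+\ell^{-1/4})$.

\emph{Step 5: the nonlinear part.} Let $Y=P(\tau_{e_1}m)-P(m)-DZ$, so that $V=\lambda\Phi+DZ+Y$. By \eqref{eq:gap} and \eqref{eq:ens}, $\|Y\|_{-1,K}^2\le C\ell^2\lan Y^2\ran_\rho$.

If $m$ and $\tau_{e_1}m$ are both within $\ell^{-1/4}$ of $\rho$, then \eqref{eq:osc} gives $|Y|\le C(R^{-2\alpha}+\ell^{-1/16})|Z|$. The complementary event has $\nu_\rho$-probability at most $C\ell^{-1/2}$, and on it $|Y|\le C|Z|$. By independence, $\lan Z^4\ran_\rho\le C\ell^{-2d-4}$. Therefore
\[
\|Y\|_{-1,K}^2\le C\ell^{-d}(R^{-4\alpha}+\ell^{-1/8}).
\]
The theorem follows with $\kappa=(\alpha\wedge1)/(16d)$.
\end{proof}

\subsection{The Diffusion Coefficient}
Let $\K$ be the span of $\U^1,\dots,\U^d$, and $\E$ the closure of the set of forms $\nabla\Ga_g$. By translation invariance, every form $\om$ satisfies
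\begin{equation}\label{eq:pair}
(\om,\nabla\Ga_g)=\sum_b\lan\om_b,\nabla_bg\ran=\sum_b\lan\om_b,g\ran,\qquad(\om,\bar\sigma)=\sum_b\lan\om_b,\sigma_b\ran .
\end{equation}
For $\om=\U^i$ the first sum telescopes, so $\K\perp\E$ for $(\cdot,\cdot)$. If $\om$ is $\U^i$ or $\nabla\Ga_g$, then on any finite set of bonds $\om_b=\nabla_bF$ for a single cylinder function $F$. So $(\om,\bar\sigma)=\lan F,\sum_b\sigma_b\ran=0$. Thus $A^{-1}\bar\sigma$ is orthogonal to $\E\oplus\K$ for $(\cdot,\cdot)_A$.

The following proposition is proved in Subsection 3.4.

\begin{prop}\label{prop:step}
There are an integer $M$ and $\vartheta\in(0,1)$, depending only on $d$ and the rates, with the following property. For every $\rho$ and every form $\om$ of range $r\ge1$, there are $\upsilon\in\K$, $g\in\F_{\La_{Mr}}$ and a circulation $\sigma$ in $\La_{Mr}$ such that
\[
\|\om-\upsilon-\nabla\Ga_g-A^{-1}\bar\sigma\|_A\le\vartheta\|\om\|_A,\qquad\|g\|+\|\sigma\|\le Cr\|\om\| .
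\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $\V^i$ be the element of $\U^i+\E$ of least $A$-norm. Since $\nabla_{b_1}\eta(0)=-\nabla_{b_1}\eta(e_1)$, formula \eqref{eq:D} says that $\|\V^1\|_A^2=\chi D$. The orthogonality of $\K$ and $\E$ gives $c\le D\le C$.

The reflection $x_1\mapsto-x_1$ acts isometrically on forms and preserves $\E$. It changes the sign of $\U^1$ and fixes the other $\U^i$. Hence
\[
(\V^1,\U^i)_A=(\V^1,\V^i)_A=\de_{i,1}\chi D=2D\,(A^{-1}\U^1,\U^i)_A .
\]
Both $\V^1$ and $A^{-1}\U^1$ are $A$-orthogonal to $\E$. Therefore the $A$-orthogonal projection of $A^{-1}\U^1$ onto $\E\oplus\K$ is $\V^1/(2D)$.

Apply Proposition \ref{prop:step} to $A^{-1}\U^1$, then to the remainder, and so on. After $j$ steps the remainder has range $(3M)^j$. Stop at the largest $j$ with $(3M)^j\le R$, and put $\alpha=\log(1/\vartheta)/\log(3M)$. We obtain
\begin{equation}\label{eq:decomp}
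A^{-1}\U^1=\upsilon+\nabla\Ga_{g'}+A^{-1}\bar\sigma'+\om',\qquad\|\om'\|\le CR^{-\alpha}\chi^{1/2}.
\end{equation}
Here $\upsilon\in\K$, $g'\in\F_{\La_R}$, $\sigma'$ is a circulation in $\La_R$, and $\|g'\|+\|\sigma'\|\le CR$.

Set $g=2Dg'$ and $\sigma=-2D\sigma'$. Projecting \eqref{eq:decomp} onto $\E\oplus\K$ gives
\[
\|\V^1-2D\upsilon-\nabla\Ga_g\|\le CR^{-\alpha}\chi^{1/2}.
\]
The $\K$-component of this form is $\U^1-2D\upsilon$, so it satisfies the same bound. By \eqref{eq:decomp},
\[
A(\U^1+\nabla\Ga_g)-2D\U^1-\bar\sigma=A(\U^1-2D\upsilon)-2DA\om',
\]
which proves the main estimate. Finally, since $\V^1$ is $A$-orthogonal to $\E$,
\[
\chi D_R\le\|\U^1+\nabla\Ga_g\|_A^2=\chi D+\|\U^1+\nabla\Ga_g-\V^1\|_A^2\le\chi(D+CR^{-2\alpha}).\qedhere
\]
\end{proof}

\subsection{Closed Forms}
Proposition \ref{prop:step} takes the place of the characterization of closed forms used in \cite{Sa}. Its proof needs two lemmas.

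\begin{lem}\label{lem:two}
For each $\phi_2:\{-1,0,1\}\to\mathbb R$ there is a number $c_1=c_1(\phi_2,\rho)$ such that, for every $\phi_1:\{-1,0,1\}\to\mathbb R$ and every bond $b=\{x,y\}$,
\[
\Var\big(\phi_1(\eta(x))-c_1\eta(x)\big)\le C\big\|\nabla_b\{\phi_1(\eta(x))+\phi_2(\eta(y))\}\big\|^2 .
\]
\end{lem}

\begin{proof}
Let $F=\phi_1(\eta(x))+\phi_2(\eta(y))$. Since $F-\nabla_bF$ is symmetric in $x$ and $y$,
\[
2\Var(\phi_1-\phi_2)=\|F-F^b\|^2\le4\|\nabla_bF\|^2 .
\]
Hence $F'=\phi_2(\eta(x))+\phi_2(\eta(y))$ satisfies $\|\nabla_bF'\|\le C\|\nabla_bF\|$.

Choose $a_*\in\{-1,1\}$ with $p_{a_*}=p_1\wedge p_{-1}$, and write $\phi_2(a)=c_0+c_1a+c_21_{\{a=a_*\}}$. The function $F'$ is constant on each level set of $\eta(x)+\eta(y)$ except the level $0$. Computing its variance on that level and using \eqref{eq:marg}, we get
\[
\|\nabla_bF'\|^2=\frac{2p_1p_{-1}}{1+2\beta}\,c_2^2\ge c\,p_{a_*}c_2^2\ge c\Var\big(\phi_2(\eta(x))-c_1\eta(x)\big).
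\]
The lemma follows from the two bounds.
\end{proof}

\begin{lem}\label{lem:block}
Let $\Om$ be a cube of side $n$, $J$ a positive integer, and $B\subset\Om$ a set with $J|B|\le|\Om|$. For every cylinder function $F$,
\[
\Var\big(E[F|\F_B]\big)\le\frac2J\|F\|^2+Cn^2\sum_{b\subset\Om}\|\nabla_bF\|^2 .
\]
\end{lem}

\begin{proof}
Let $F'$ be the conditional expectation of $F$ given $\F_{\Om^c}$ and the charge in $\Om$. By \eqref{eq:gap}, $\|F-F'\|^2\le Cn^2\sum_{b\subset\Om}\|\nabla_bF\|^2$.

Choose disjoint sets $B_1,\dots,B_J\subset\Om$ of cardinality $|B|$. The functions $E[F'|\F_{B_i}]-\lan F'\ran_\rho$ are the projections of $F'$ onto mutually orthogonal subspaces. Since $F'$ is invariant under permutations of $\Om$, each has squared norm $\Var(E[F'|\F_B])$. So this variance is at most $\|F\|^2/J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $\upsilon$ be the $A$-orthogonal projection of $\om$ onto $\K$. Replacing $\om$ by $\om-\upsilon$, we may assume that
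\begin{equation}\label{eq:orth}
\lan A_b\om_b,\eta(x)\ran=0\qquad\text{for every bond $b$ and every }x\in b .
\end{equation}
We also normalize $\|\om\|_A=1$. Let $J$ be a large integer, to be fixed at the end; until then the constants do not depend on $J$. Put $R=5J^2r$ and, in this proof only, $\La=\La_{3R}$. We shall construct $g$ and $\sigma$ such that the form
\[
\zeta=|\La|^{-1}(\nabla\Ga_g+A^{-1}\bar\sigma)
\]
satisfies $\|\zeta\|_A\le C$ and $(\om,\zeta)_A\ge c$.

\emph{Step 1: the circulation.} For $b\subset\La$ put $\tilde\om_b=E[\om_b|\F_\La]$. The function $\sum_{b\subset\La}A_b\tilde\om_b$ has mean zero under every canonical measure on $\La$. So there is a unique $f\in\F_\La$, with the same property, such that
\[
-L_\La f=\sum_{b\subset\La}A_b\tilde\om_b .
\]
Put $t_b=\tilde\om_b-\nabla_bf$ and $\sigma_b=A_bt_b$. Then $\sigma$ is a circulation in $\La$, and in particular $\sum_b\lan\sigma_b,\nabla_bf\ran=0$. By Pythagoras' theorem and \eqref{eq:gap},
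\begin{equation}\label{eq:energy}
\sum_{b\subset\La}\|\nabla_bf\|^2+\|\sigma\|^2\le C|\La|,\qquad\|f\|^2\le CR^2|\La| .
\end{equation}
By \eqref{eq:pair},
\begin{equation}\label{eq:circ}
(\om,A^{-1}\bar\sigma)_A=\sum_{b\subset\La}\lan\tilde\om_b,\sigma_b\ran=\sum_{b\subset\La}\lan A_bt_b,t_b\ran .
\end{equation}

\emph{Step 2: the cutoff.} Let $E_j=E[\,\cdot\,|\F_{\La_j}]$ and
\[
g=\frac1R\sum_{j=R}^{2R-1}E_jf .
\]
For $R\le j<2R$ and $y\in\La_{j+1}\setminus\La_j$, put $\Pi_y=E[\,\cdot\,|\F_{\La_j\cup\{y\}}]-E_j$. Because $\nu_\rho$ is a product measure, the $\Pi_y$ are mutually orthogonal projections. For $b\subset\La_j$, the operators $\nabla_b$ and $A_b$ commute with $E_j$ and with $\Pi_y$.

Call $b=\{x,y\}$ a \emph{crossing bond} if $x\in\La_j$ and $y\notin\La_j$ for some $j\in[R,2R)$. The site $y$ then determines both $j$ and $b$. For such a bond, $E_jf=E[f|\F_{\La_j\cup\{y\}}]-\Pi_yf$, so
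\[
\|\nabla_bE_jf\|\le\|\nabla_bf\|+\|\Pi_yf\| .
\]
For all other pairs $(b,j)$ we have $\|\nabla_bE_jf\|\le\|\nabla_bf\|$. Therefore, by \eqref{eq:energy},
\[
\sum_b\|\nabla_bg\|^2\le2\sum_{b\subset\La}\|\nabla_bf\|^2+2R^{-2}\|f\|^2\le C|\La| .
\]
By the Cauchy--Schwarz inequality, $\|\nabla\Ga_g\|^2\le|\La|\sum_b\|\nabla_bg\|^2$ and $\|\bar\sigma\|^2\le|\La|\,\|\sigma\|^2$. Hence $\|\zeta\|_A\le C$.

\emph{Step 3: the crossing bonds.} Let $b=\{x,y\}$ and $j$ be as above, and let $B=\La_j\cap(y+\La_{r+1})$. Write
\[
E[f|\F_{B\cup\{y\}}]=E[f|\F_B]+\phi_y(\eta(y))+\xi_y ,
\]
where $\phi_y(\eta(y))=E[\Pi_yf|\eta(y)]$ and $\xi_y=E[\Pi_yf|\F_{B\cup\{y\}}]-\phi_y(\eta(y))$. Applying $\nabla_b$, we see that
\[
\big\|\nabla_b\{E[f|\F_B]+\phi_y(\eta(y))\}\big\|\le\|\nabla_bf\|+\|\xi_y\| .
\]
Use Lemma \ref{lem:two} with $\phi_2=\phi_y$, for each fixed configuration on $B\setminus\{x\}$. The number $c_1$ does not depend on that configuration, so
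\[
\big\|\nabla_b\{E[f|\F_B]-c_1\eta(x)\}\big\|\le C(\|\nabla_bf\|+\|\xi_y\|).
\]
Since $A_b\om_b\in\F_{y+\La_{r+1}}$, we have $\lan A_b\om_b,E_jf\ran=\lan A_b\om_b,E[f|\F_B]\ran$. With \eqref{eq:orth} this gives
\begin{equation}\label{eq:cross}
|\lan A_b\om_b,E_jf\ran|\le C(\|\nabla_bf\|+\|\xi_y\|).
\end{equation}

The set $B$ is a box with sides at most $5r$. It is contained in a cube $\Om\subset\La_j$ of side $5Jr=R/J$. Apply Lemma \ref{lem:block} to $\Pi_yf$ for each fixed value of $\eta(y)$:
\[
\|\xi_y\|^2\le\frac2J\|\Pi_yf\|^2+C\frac{R^2}{J^2}\sum_{b'\subset\La_j}\|\Pi_y\nabla_{b'}f\|^2 .
\]
Summing over $y$, and using the orthogonality of the $\Pi_y$ and \eqref{eq:energy}, we get $\sum_y\|\xi_y\|^2\le CR^2|\La|/J$. There are at most $|\La|$ crossing bonds. So \eqref{eq:cross} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:boundary}
\frac1R\sum_{b\text{ crossing}}|\lan A_b\om_b,E_jf\ran|\le CJ^{-1/2}|\La| .
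\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:pair},
\[
(\om,\nabla\Ga_g)_A=\frac1R\sum_{j=R}^{2R-1}\sum_b\lan A_b\om_b,E_jf\ran .
\]
Bonds disjoint from $\La_j$ contribute nothing. For $b\subset\La_j$,
\[
\lan A_b\om_b,E_jf\ran=\lan A_bE_j\om_b,E_j\om_b-E_jt_b\ran\ge\tfrac12\lan A_bE_j\om_b,E_j\om_b\ran-\tfrac12\lan A_bt_b,t_b\ran .
\]
If $b=x+b_i$ with $x\in\La_{R-r}$, then $E_j\om_b=\om_b$. Combining this with \eqref{eq:circ} and \eqref{eq:boundary}, we obtain
\[
(\om,\zeta)_A\ge\frac{|\La_{R-r}|}{2|\La|}-CJ^{-1/2}.
\]
Now fix $J$, depending only on $d$ and the rates, so that the right side is at least some $c>0$. For a small constant $a>0$,
\[
\|\om-a\zeta\|_A^2\le1-2ac+Ca^2\le1-ac .
\]
The function $ag/|\La|$ and the circulation $a\sigma/|\La|$ have the required properties with $M=15J^2$. Their norms are bounded by \eqref{eq:energy}.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}
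We return to the measure $\nu$ and the form $\Q$ of Subsection 3.1, and verify \eqref{eq:replace} with $\e=1/8$. Let $\|H\|_{C^3}=1$ and $h=C_+1_{\{\eta(0)=1\}}-C_-1_{\{\eta(0)=-1\}}$. By \eqref{eq:current},
\[
W_i=h-\tau_{e_i}h+w_i,\qquad w_i=(C_A+2C_E-C_+-C_-)(\Psi^{b_i}_{1,-1}-\Psi^{b_i}_{-1,1}).
\]
The nongradient term $w_i$ is supported on pairs that can annihilate. Hence
\[
|\lan\A_i(w_i)\psi^2\ran|\le CN^{1-d}\sum_b\lan\mathsf r_b\psi^2\ran\le CN^{-1}q(\psi),
\]
so $\A_i(w_i)$ is $CN^{-1}$-small.

Let $m_\pm=\sum_y\theta(y)1_{\{\eta(y)=\pm1\}}$, so that $m=m_+-m_-$. By \eqref{eq:sbp} and the smoothness of $H$,
\[
\sum_i\A_i(h-\tau_{e_i}h)=\int_{\T^d}\tau_{\lfloor Nu\rfloor}(C_+m_+-C_-m_-)\,\Delta H(u)\,du+O(\ell/N).
\]
Moreover $C_+m_+-C_-m_--P(m)=(C_+-C_-)(m_+\wedge m_-)$. Given the next lemma, \eqref{eq:replace} follows from Lemma \ref{lem:dyn}(i), and Proposition \ref{prop:reduce} proves the theorem.

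\begin{lem}
In Case 2, the function $N^{-d}\sum_x\tau_x(m_+\wedge m_-)$ is $C\ell/N$-small.
\end{lem}

\begin{proof}
Let $0<|z|_\infty\le2\ell$. If $\eta(x)=1$ and $\eta(x+z)=-1$, then transposing $x+e_1$ and $x+z$ produces a pair of opposite charges on the bond $x+b_1$. So
\[
\lan1_{\{\eta(x)=1,\,\eta(x+z)=-1\}}\psi^2\ran\le2\lan\mathsf r_{x+b_1}\psi^2\ran+2\|\psi^{x+e_1,x+z}-\psi\|^2 .
\]
By \eqref{eq:move}, the sum over $x$ is at most $C\ell^2\Q(\psi)$. The product $m_+m_-$ is a combination of such indicators with nonnegative weights of total mass at most $1$. Hence
\[
N^{-d}\sum_x\lan\tau_x(m_+m_-)\psi^2\ran\le C(\ell/N)^2q(\psi).
\]
Conclude with $m_+\wedge m_-\le(m_+m_-)^{1/2}$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}
Here $C_A=0$, and \eqref{eq:current} reads $W_i=C_E(\eta(0)-\eta(e_i))+w_i$ with
\[
w_i=(C_+-C_E)(\Psi^{b_i}_{1,0}-\Psi^{b_i}_{0,1})+(C_--C_E)(\Psi^{b_i}_{0,-1}-\Psi^{b_i}_{-1,0}).
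\]
Let $\|H\|_{C^3}=1$. By \eqref{eq:sbp}, the gradient terms contribute $\int P(m^N)\Delta H\,du+O(\ell/N)$. It remains to show that $\A_i(w_i)$ is small. For this we first bound the density of empty sites. The proof uses only jumps to empty sites, so it is valid also when $C_E=0$.

\begin{lem}\label{lem:holes}
In Case 3, for every $\psi$ with $\|\psi\|=1$,
\[
N^{-d}\sum_x\lan1_{\{\eta(x)=0\}}\psi^2\ran\le CN^{-2/3}(1+q(\psi)).
\]
\end{lem}

\begin{proof}
Let $n=\lfloor N^{2/3}\rfloor$. For $1\le j\le n$, let $B_{x,j}$ be the event that $x$ and $x+je_1$ are empty and the sites between them are occupied. Consider the empty sites $x$ for which no $B_{x,j}$ occurs. The segments $\{x,\dots,x+ne_1\}$ attached to them are disjoint, so there are at most $N^d/n$ such sites.

For $\eta\in B_{x,j}$ and $0\le i<j$, let $\eta^i$ be obtained by moving the vacancy from $x$ to $x+ie_1$, one step at a time. Then $\nu(\eta^i)=\nu(\eta)$ and
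\[
\psi(\eta)^2\le n\Big\{\sum_{i=0}^{j-2}\big(\psi(\eta^{i+1})-\psi(\eta^i)\big)^2+\psi(\eta^{j-1})^2\Big\}.
\]
Let $b=x+ie_1+b_1$. We have $\mathsf o_b(\eta^i)=1$ for $i\le j-2$, and $\mathsf r_b(\eta^i)=1$ for $i=j-1$. The triple $(\eta^i,b,i)$ determines $(\eta,x,j)$, because $x+je_1$ is the next empty site after $x+ie_1$ in $\eta^i$. There are at most $n$ values of $i$, so
\[
\sum_{x,j}\lan1_{B_{x,j}}\psi^2\ran\le n^2\Q(\psi).
\]
The quantity in the lemma is therefore at most $1/n+(n/N)^2q(\psi)$.
\end{proof}

For $b=x+b_i$, the function $\tau_xw_i$ changes sign under the transposition of $b$, and $|\tau_xw_i|\le C\mathsf o_b$. Hence
\[
|\lan\tau_xw_i\,\psi^2\ran|=\tfrac12\big|\lan\tau_xw_i\,\{\psi^2-(\psi^b)^2\}\ran\big|\le C\lan\mathsf o_b(\psi^b-\psi)^2\ran^{1/2}\lan\mathsf o_b\psi^2\ran^{1/2}.
\]
Summing over $x$ and using Lemma \ref{lem:holes}, we find
\[
|\lan\A_i(w_i)\psi^2\ran|\le Cq(\psi)^{1/2}\big\{N^{-2/3}(1+q(\psi))\big\}^{1/2}.
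\]
So $\A_i(w_i)$ is $CN^{-1/3}$-small. By Lemma \ref{lem:dyn}(i), \eqref{eq:replace} holds with $\e=1/8$, and Proposition \ref{prop:reduce} proves the theorem.

\section{Weak Solutions of Nonlinear Parabolic Equations}
In each of our cases, either $P=0$ or $P$ is Lipschitz on $[-1,1]$ with $c\le P'\le C$ almost everywhere.

\begin{defn}
A measurable function $\rho:[0,\infty)\times\T^d\to[-1,1]$ is a weak solution of \eqref{eq:hydro} with initial value $\rho_0$ if, for all $t\ge0$ and $H\in C^2(\T^d)$,
\[
\int(\rho_t-\rho_0)H\,du=\int_0^t\!\!\int P(\rho_s)\Delta H\,du\,ds .
\]
\end{defn}

Existence is classical: one regularizes $P$ and $\rho_0$ and passes to the limit, using the maximum principle and the energy estimate (see \cite{Vz}). If $P=0$, then $S_t$ is the identity. Otherwise uniqueness, and with it the semigroup property, follows from the standard $H^{-1}$ estimate, which we recall.

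\begin{lem}\label{lem:contract}
Let $P\ne0$, and let $\rho,\rho'$ be weak solutions. Then $\|\rho_t-\rho'_t\|_{H^{-1}}\le C\|\rho_0-\rho_0'\|_{H^{-1}}$ for all $t$. If the initial values have the same mean, $C$ can be replaced by $e^{-ct}$. Moreover, for $v\in\T^d$,
\begin{equation}\label{eq:shift}
\int_0^1\|\rho_t-\rho_t(\cdot+v)\|_{L^2}^2\,dt\le C|v|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $w=\rho-\rho'$, and let $\bar w$ be its mean, which is constant in time. Writing the equation for each Fourier coefficient and summing, we get, in integrated form,
\[
\frac d{dt}\|w\|_{H^{-1}}^2=-2\int(w-\bar w)\{P(\rho)-P(\rho')\}\,du\le-c\|w\|_{L^2}^2+C\bar w^2 .
\]
Since $|\bar w|\le\|w\|_{H^{-1}}\le\|w\|_{L^2}$, the first two claims follow. For \eqref{eq:shift}, take $\rho'=\rho(\cdot+v)$, so that $\bar w=0$ and $\|w_0\|_{H^{-1}}\le|v|$.
\end{proof}

The last lemma is the stability estimate used in Proposition \ref{prop:reduce}.

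\begin{lem}\label{lem:stab}
Let $\rho_t=S_t\rho_0$, let $m:[0,1]\times\T^d\to[-1,1]$ be measurable, and put
\[
E_t=m_t-\rho_0-\Delta\int_0^tP(m_s)\,ds .
\]
Suppose that $|\hat E_t(k)|\le\de|k|^3$ for all $t\le1$ and $|k|_\infty\le n$, where $n\ge2$ and $n^{d+3}\de\le1$. Then
\[
\sup_{t\le1}\|m_t-\rho_t\|_{H^{-1}}^2\le C\Big(n^{d+3}\de+\frac{\log n}n+\int_0^1\|m_s-\iota_n*m_s\|_{L^1}\,ds\Big).
\]
If $P$ is linear, the last term can be omitted.
\end{lem}

\begin{proof}
Let $z_t=m_t-\rho_t-E_t=\Delta\int_0^t\{P(m_s)-P(\rho_s)\}ds$, and define
\[
I(f)=\sum_{k\ne0}\hat\iota_n(k)\frac{|\hat f(k)|^2}{4\pi^2|k|^2},
\]
a finite sum. Then $I(z_0)=0$ and
\[
\frac d{dt}I(z_t)=-2\int(\iota_n*z_t)\{P(m_t)-P(\rho_t)\}\,du .
\]
We have $\|\iota_n*E_t\|_\infty\le Cn^{d+3}\de$ and
\[
\iota_n*z=(m-\rho)+(\iota_n*m-m)+(\rho-\iota_n*\rho)-\iota_n*E .
\]
Since $P$ is nondecreasing, the term $m-\rho$ contributes a nonpositive amount to the derivative. If $P\neq0$, then \eqref{eq:shift} gives $\int_0^1\|\rho_t-\iota_n*\rho_t\|_{L^1}dt\le Cn^{-1}\log n$. So $I(z_t)$ satisfies the stated bound.

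If $P$ is linear, possibly zero, we write instead $\iota_n*z=\iota_n*(m-\rho)-\iota_n*E$. The first term contributes a nonpositive amount because $\hat\iota_n\ge0$. In this case $I(z_t)\le Cn^{d+3}\de$.

Finally, $m_t-\rho_t$ has mean $\hat E_t(0)=0$, and $1-\hat\iota_n(k)\le d|k|^2/n$. Therefore
\[
\|m_t-\rho_t\|_{H^{-1}}^2\le2I(z_t)+2I(E_t)+C/n .
\]
Since $I(E_t)\le Cn^{d+4}\de^2\le Cn^{d+3}\de$, the proof is complete.
\end{proof}

\end{document}
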